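\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\yb}[1]{\llbracket #1 \rrbracket}
\begin{document}

\title{Exterior Products, Schur Polynomials\\
and the Free-Fermionic Yang-Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Brubaker, Bump and Friedberg that
  the free-fermionic six-vertex matrices satisfy a Yang-Baxter equation with
  parameter group $\GL(2,\C)\times\GL(1,\C)$. Each strand is labeled by a
  scalar and two polynomials, on which the group acts linearly. A crossing of
  two strands then becomes a change of basis in an exterior algebra, and the
  two sides of the Yang-Baxter equation are the same change of basis. No entry
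  of either side is computed. The same lemma evaluates the partition functions
  of Tokuyama and of Hamel and King, by means of one triangular determinant.
  The extension to a disconnected parameter group within the eight-vertex
  model follows by reversing spins.
\end{abstract}

Let $V$ be a two-dimensional complex vector space. Three endomorphisms $R,S,T$
of $V\otimes V$ satisfy the \emph{star-triangle relation}, or
\emph{Yang-Baxter equation}, if
\begin{equation}
  \label{ybe} R_{12}S_{13}T_{23}=T_{23}S_{13}R_{12},
\end{equation}
the subscripts naming the factors of $V\otimes V\otimes V$ on which each one
acts. Brubaker, Bump and Friedberg~\cite{BBF} considered six-vertex matrices
whose Boltzmann weights satisfy $a_1a_2+b_1b_2=c_1c_2\neq0$. Their main result
is that these form a group isomorphic to $\GL(2,\C)\times\GL(1,\C)$, in such a
way that (\ref{ybe}) holds whenever $S$ is the product of $R$ and $T$. For the
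subgroup $\operatorname{SL}(2,\C)$ this is in Korepin, Bogoliubov and
Izergin~\cite{KBI}, p.~126. The application in~\cite{BBF} is to two lattice
models, Gamma ice and Delta ice, whose partition functions are
\begin{equation}
  \label{two}
  \begin{aligned}
  Z(\mathfrak{S}^\Gamma_\lambda)&=\prod_{i<j}(t_iz_j+z_i)\,s_\lambda(z_1,\dots,z_n),\\
  Z(\mathfrak{S}^\Delta_\lambda)&=\prod_{i<j}(t_jz_j+z_i)\,s_\lambda(z_1,\dots,z_n).
  \end{aligned}
\end{equation}
Here $s_\lambda$ is a Schur polynomial. These deformations of the Weyl
character formula go back to Tokuyama~\cite{Tokuyama} and to Hamel and
King~\cite{HK}.

We will deduce both (\ref{ybe}) and (\ref{two}) from
Lemma~\ref{exchange}, which concerns a single vertex. Give the $k$-th of $N$
strands a scalar $\kappa_k$ and two polynomials $p_k,q_k$, and form the
products
\[ f_k=\kappa_k\,q_1\cdots q_{k-1}\,p_{k+1}\cdots p_N . \]
Interchanging two neighboring strands alters only two of the $f_k$, and the
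lemma says that the effect on their exterior products is given by a
free-fermionic matrix. Reversing three strands in the two possible ways gives
(\ref{ybe}). Moving the rows of a lattice past its columns, and evaluating the
polynomials at $z_1,\dots,z_n$, gives (\ref{two}). In this way we prove
Theorems~3, 5, 8 and~11 of the arXiv version of~\cite{BBF}, with no added
hypotheses. We use only linear algebra and the irreducibility of a product of
two quadrics.

Let us compare this with the earlier proofs. In~\cite{BBF} the relation
(\ref{ybe}) rests on a comparison of matrix entries that is left to the reader.
Bump and Naprienko~\cite{BN} write out that comparison for general six-vertex
weights: there are fourteen cubic equations, which reduce to six after a
normalization. The group law is recognized afterwards in the solution.
Brubaker, Bump and Gustafsson~\cite{BBG} give a structural explanation,
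obtaining a dense set of these relations from modules over
$U_q(\mathfrak{gl}(1|1))$. Our proof needs neither the cubic equations nor a
quantum group, and the group law is visible from the start. If $T$ carries the
label of the third strand to that of the second, and $R$ carries the second to
the first, then their product carries the third to the first.

The proof of (\ref{two}) in~\cite{BBF} passes from the Yang-Baxter equation to
a symmetry property, then to a divisibility argument and a degree bound, and
finally to an analysis of Gelfand-Tsetlin patterns at $t_i=-1$. We need none of
these steps. Other proofs of (\ref{two}) or its variants use the Pieri
rule~\cite{Tokuyama}, bijections of tableaux~\cite{HK}, nonintersecting
paths~\cite{HKfactorial}, Hamiltonians on Fock space~\cite{BS}, \cite{Hardt},
the Izergin-Korepin method~\cite{Motegi}, the algebraic Bethe
Ansatz~\cite{ABPW} or permutation graphs~\cite{Zhong}. Here the numerator and
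the denominator of Weyl's formula appear directly, on the two sides of one
identity.

Two of the ideas that we use are known. The first is that a free-fermionic
matrix is, up to a scalar, the action of a $2\times2$ matrix on an exterior
algebra. See Kauffman and Saleur~\cite{KS}, and the account in~\cite{CL} of
Jones' construction from the Burau representation. By itself this reduces
(\ref{ybe}) to an identity between triple products of $3\times3$ matrices,
which must still be checked. The second is that R-matrices arise as transition
matrices between bases of \emph{weight functions}, as in Tarasov and
Varchenko~\cite{TV}. The work closest to ours is that of Rim\'anyi and
Rozansky~\cite{RR}, whose super weight functions transform by the Yangian
R-matrix of $\mathfrak{gl}(1|1)$. Our $f_k$ have the shape of weight functions
in one variable. Such products also occur in the determinant formulas of
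Motegi~\cite{Motegi} and of Aggarwal, Borodin, Petrov and Wheeler~\cite{ABPW}.
What we add is to leave the factors $p_k,q_k$ arbitrary and let $\GL(2,\C)$ act
on them. This reaches every free-fermionic matrix, makes the exchange relation
almost immediate, and allows rows and columns to be treated alike.

\section{The Six-Vertex Model and Exterior Products}

Let $v_+,v_-$ be a basis of $V$, and abbreviate
$v_\varepsilon\otimes v_\eta$ to $v_{\varepsilon\eta}$. In the ordered basis
$v_{++},v_{+-},v_{-+},v_{--}$ we consider the matrices
\begin{equation}
  \label{matrix}
  R=\begin{pmatrix} a_1&&&d_1\\ &b_1&c_1&\\ &c_2&b_2&\\ d_2&&&a_2\end{pmatrix},
\end{equation}
acting on column vectors. We write $a_1(R)$, and so on, when several matrices
are present. Let $\RR$ be the set of \emph{free-fermionic six-vertex matrices},
defined by
\begin{equation}
  \label{ff} d_1=d_2=0,\qquad a_1a_2+b_1b_2=c_1c_2 .
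\end{equation}
Let $P$ interchange the factors of $V\otimes V$, and put $\check R=PR$. For
$R\in\RR$ we have
\begin{equation}
  \label{rcheck}
  \begin{aligned}
    \check Rv_{++}&=a_1v_{++}, &\qquad \check Rv_{-+}&=c_1v_{-+}+b_2v_{+-},\\
    \check Rv_{--}&=a_2v_{--}, & \check Rv_{+-}&=b_1v_{-+}+c_2v_{+-}.
  \end{aligned}
\end{equation}

A \emph{label} is a triple $\ell=(\kappa,p,q)$ with $\kappa\in\C$ and
$p,q\in\C[x]$. For $R\in\RR$ define
\begin{equation}
  \label{action} R\cdot(\kappa,p,q)=(c_1\kappa,\;a_1p-b_2q,\;b_1p+a_2q).
\end{equation}
Let $\bigwedge\C[x]$ be the exterior algebra of $\C[x]$, regarded as a vector
space over $\C$. To a sequence of labels $\ell_k=(\kappa_k,p_k,q_k)$,
$1\leqslant k\leqslant N$, we attach the polynomials
\begin{equation}
  \label{fk} f_k=\kappa_k\,q_1\cdots q_{k-1}\,p_{k+1}\cdots p_N
\end{equation}
and the linear map
\[ \Phi:V^{\otimes N}\longrightarrow{\textstyle\bigwedge}\C[x],\qquad
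   \Phi(v_{\varepsilon_1}\otimes\cdots\otimes v_{\varepsilon_N})
   =f_{k_1}\wedge\cdots\wedge f_{k_r}, \]
where $k_1<\cdots<k_r$ are the positions of the minus signs. The empty product
is~$1$. If $f_1,\dots,f_N$ are linearly independent, then $\Phi$ is injective.

\begin{lemma}
  \label{exchange}
  Suppose that $\ell_k=R\cdot\ell_{k+1}$ with $R\in\RR$. Let $\Phi'$ be the
  map attached to the sequence in which $\ell_k$ and $\ell_{k+1}$ have been
  interchanged. Then
  \[ \Phi'\,\check R_{k,k+1}=a_1(R)\,\Phi . \]
\end{lemma}

\begin{proof}
  Let $f'_j$ be the polynomials of the new sequence. By (\ref{fk}),
  $f'_j=f_j$ for $j\neq k,k+1$. Write $\ell_{k+1}=(\kappa,p,q)$ and
  $h=\kappa\,q_1\cdots q_{k-1}\,p_{k+2}\cdots p_N$, and put $A=hp$, $B=hq$.
  Then
  \[ f_k=c_1A,\qquad f_{k+1}=b_1A+a_2B,\qquad
     f'_k=a_1A-b_2B,\qquad f'_{k+1}=c_1B . \]
  Hence
  \begin{align*}
    c_1f'_k+b_2f'_{k+1}&=a_1f_k,\\
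    b_1f'_k+c_2f'_{k+1}&=a_1f_{k+1},\\
    a_2\,f'_k\wedge f'_{k+1}&=a_1\,f_k\wedge f_{k+1},
  \end{align*}
  where the second line uses $c_1c_2-b_1b_2=a_1a_2$. Take the exterior product
  of these identities with the unchanged factors on the left and right. By
  (\ref{rcheck}) this gives the assertion on basis vectors having $-+$, $+-$
  and $--$, respectively, in positions $k,k+1$. For $++$ both sides are $a_1$
  times the product of the unchanged factors.
\end{proof}

\section{The Parametrized Yang-Baxter Equation}

Following~\cite{BBF}, for $R\in\RR$ let
\begin{equation}
  \label{pi}
  \pi(R)=\begin{pmatrix} c_1&&&\\ &a_1&b_2&\\ &-b_1&a_2&\\ &&&c_2\end{pmatrix}.
\end{equation}
This is a bijection from $\RR$ to the set of block diagonal matrices
$\operatorname{diag}(c_1,g,c_2)$ with $\det g=c_1c_2$. That set is closed under
multiplication, so the rule $\pi(R\circ T)=\pi(R)\pi(T)$ defines an associative
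composition on $\RR$, with identity element $P$. The subset $\RR^*$ where
$c_1c_2\neq0$ is a group, and $R\mapsto(g,c_1)$ is an isomorphism
\[ \RR^*\cong\GL(2,\C)\times\GL(1,\C). \]
Formula (\ref{action}) is multiplication of the column $(\kappa,p,-q,0)$ by
$\pi(R)$, so
\begin{equation}
  \label{isaction} (R\circ T)\cdot\ell=R\cdot(T\cdot\ell).
\end{equation}
Write $\yb{R,S,T}=R_{12}S_{13}T_{23}-T_{23}S_{13}R_{12}$. Moving the factors
$P$ to the left gives the braid form of this commutator:
\begin{equation}
  \label{braid}
  \check R_{23}\check S_{12}\check T_{23}-\check T_{12}\check S_{23}\check R_{12}
  =P_{13}\yb{R,S,T}.
\end{equation}

\begin{theorem}
  \label{main}
  If $R,T\in\RR$ and $S=R\circ T$, then $\yb{R,S,T}=0$. In particular, $\RR^*$
  gives a parametrized Yang-Baxter equation with parameter group
  $\GL(2,\C)\times\GL(1,\C)$.
\end{theorem}

\begin{proof}
  Let $\ell_3=(1,x,1)$, $\ell_2=T\cdot\ell_3$ and $\ell_1=R\cdot\ell_2$. By
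  (\ref{isaction}) we also have $\ell_1=S\cdot\ell_3$. Let $\Phi_{ijk}$ be the
  map attached to $(\ell_i,\ell_j,\ell_k)$. Lemma~\ref{exchange} applies at
  every step of the two chains
  \[ 123\to132\to312\to321,\qquad 123\to213\to231\to321, \]
  and gives
  \[ \Phi_{321}\,\check R_{23}\check S_{12}\check T_{23}
     =a_1(R)a_1(S)a_1(T)\,\Phi_{123}
     =\Phi_{321}\,\check T_{12}\check S_{23}\check R_{12}. \]
  By (\ref{braid}), $\yb{R,S,T}=0$ whenever $\Phi_{321}$ is injective.

  The three polynomials defining $\Phi_{321}$ have degree at most two. Let
  $D(R,T)$ be the determinant of their coefficients. Since $\Phi_{321}$ is
  injective where $D\neq0$, we have the polynomial identity
  $D(R,T)\,\yb{R,R\circ T,T}=0$ on $\RR\times\RR$. Now $D$ is not identically
  zero, since for $R=T=P$ the three polynomials are $x^2,x,1$. Moreover $\RR$
  is a quadric of rank six in $\C^6$, so $\RR$ and $\RR\times\RR$ are
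  irreducible. We may therefore cancel $D$.
\end{proof}

\section{Gamma Ice}

Fix a partition $\lambda=(\lambda_1\geqslant\cdots\geqslant\lambda_n\geqslant0)$.
Its Schur polynomial is
\begin{equation}
  \label{schur}
  s_\lambda(z_1,\dots,z_n)=
  \frac{\det\bigl(z_i^{\lambda_j+n-j}\bigr)}{\prod_{i<j}(z_i-z_j)} .
\end{equation}
Take a grid with $n$ rows, numbered $1,\dots,n$ from the top, and
$m=\lambda_1+n$ columns, numbered $m-1,\dots,0$ from the left. Each of its $nm$
vertices has four edges. A \emph{state} assigns a spin $\pm$ to each edge,
subject to the following conditions.

\medbreak\noindent\textbf{Boundary conditions.}
\emph{The spins are $+$ along the left side and the bottom, and $-$ along the
right side. Along the top they are $-$ exactly in the columns $\lambda_j+n-j$,
$1\leqslant j\leqslant n$.}\medbreak

Each row is given a matrix $R$ of the form (\ref{matrix}). The \emph{Boltzmann
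weight} of a vertex in that row is the coefficient of
$v_{\mathrm{bottom}}\otimes v_{\mathrm{right}}$ in
$\check R(v_{\mathrm{left}}\otimes v_{\mathrm{top}})$. The \emph{partition
function} $Z$ is the sum, over all states, of the product of the weights of the
vertices. Table~\ref{weights} lists the weights that we use.

\begin{table}[ht]
  \[ \begin{array}{|c|c|c|c|c|c|c|c|c|}
       \hline
       \text{left, top}&++&--&+-&-+&-+&+-&--&++\\
       \text{bottom, right}&++&--&-+&+-&-+&+-&++&--\\
       \hline
       R&a_1&a_2&b_1&b_2&c_1&c_2&d_1&d_2\\
       \hline
       L_i&1&\alpha_i&\beta_i&z_i&\beta_iz_i+\alpha_i&1&0&0\\
       \hline
       \Gamma_i&1&z_i&t_i&z_i&(t_i+1)z_i&1&0&0\\
       \hline
       \Delta_i&z_i&1&t_iz_i&1&0&0&1&(t_i+1)z_i\\
       \hline
     \end{array} \]
  \caption{\label{weights}Boltzmann weights. All other configurations have
  weight zero.}
\end{table}

The \emph{Gamma ice} $\mathfrak{S}^\Gamma_\lambda$ of~\cite{BBF} has the matrix
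$\Gamma_i$ in row $i$. To treat Delta ice at the same time, we will work with
the matrices $L_i\in\RR$, in which $\alpha_i,\beta_i,z_i$ are arbitrary complex
numbers. Gamma ice is the case $\alpha_i=z_i$, $\beta_i=t_i$.

\section{Evaluation of the Partition Function}

For earlier evaluations with general free-fermionic rows, see the journal
version of~\cite{BBF} and Hardt~\cite{Hardt}.

\begin{theorem}
  \label{gamma}
  With the matrix $L_i$ in row $i$, the partition function is
  \[ Z=\prod_{i<j}(\beta_iz_j+\alpha_i)\,s_\lambda(z_1,\dots,z_n). \]
  In particular,
  $Z(\mathfrak{S}^\Gamma_\lambda)=\prod_{i<j}(t_iz_j+z_i)\,s_\lambda(z_1,\dots,z_n)$.
\end{theorem}

\begin{proof}
  Give every column the label $e=(1,x,1)$, and give row $i$ the label
  \[ \ell_i=L_i\cdot e=(q_i(z_i),\,p_i,\,q_i),\qquad
     p_i=x-z_i,\quad q_i=\beta_ix+\alpha_i . \]
  Let $\Phi$ and $\Phi'$ be the maps attached to the sequences
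  \[ (\ell_n,\dots,\ell_1,e,\dots,e)\qquad\text{and}\qquad
     (e,\dots,e,\ell_n,\dots,\ell_1), \]
  each with $m$ copies of $e$. We pass from the first to the second by moving
  $\ell_1$ to the right past each $e$, then $\ell_2$, and so on. There is one
  interchange for each vertex of the grid. Since $a_1(L_i)=1$,
  Lemma~\ref{exchange} gives
  \begin{equation}
    \label{grid} \Phi'M=\Phi,
  \end{equation}
  where $M$ is the product of the corresponding $nm$ operators $\check L_i$.
  Multiplying these operators sums over the spins on the interior edges, so the
  entries of $M$ are the partition functions for all choices of boundary spins.
  The input of $M$ is read up the left side and then rightward along the top.
  The output is read rightward along the bottom and then up the right side. Let
  $u$ and $u'$ be the input and output basis vectors given by our boundary
  conditions. Then $Z$ is the coefficient of $u'$ in $Mu$.

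  Define a linear form $E$ on $\bigwedge\C[x]$ by
  $E(h_1\wedge\cdots\wedge h_n)=\det(h_j(z_i))$ in degree $n$, and by zero in
  other degrees. In the first sequence, the polynomial (\ref{fk}) belonging to
  column $k$ is $q_1\cdots q_n\,x^k$. Therefore
  \[ E\Phi(u)=\prod_{i,j}q_i(z_j)\cdot\det\bigl(z_i^{\lambda_j+n-j}\bigr). \]
  In the second sequence, column $k$ has the polynomial $x^kp_1\cdots p_n$,
  which vanishes at every $z_i$. So $E\Phi'$ kills a basis vector unless it has
  $n$ minus signs, none of them on the bottom. The only such vector is $u'$,
  and (\ref{grid}) gives
  \[ Z\cdot E\Phi'(u')=E\Phi(u). \]
  Now $\Phi'(u')=g_n\wedge\cdots\wedge g_1$, where
  $g_j=q_j(z_j)\,q_{j+1}\cdots q_n\,p_1\cdots p_{j-1}$ is the polynomial of
  row $j$. Since $g_j(z_i)=0$ for $i<j$, the matrix $(g_j(z_i))$ is triangular,
  and
  \[ E\Phi'(u')=(-1)^{\binom n2}\prod_jg_j(z_j)
     =\prod_{i\geqslant j}q_i(z_j)\cdot\prod_{i<j}(z_i-z_j). \]
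  This is a nonzero polynomial in the $\alpha_i,\beta_i,z_i$. Dividing by it
  and using (\ref{schur}), we obtain $Z=\prod_{i<j}q_i(z_j)\cdot s_\lambda$ as
  an identity of polynomials.
\end{proof}

\section{Further Star-Triangle Relations and Delta Ice}

As in~\cite{BBF}, we say that the elements of $\RR^*$ have \emph{type C}, and
that a matrix (\ref{matrix}) has \emph{type D} if $c_1=c_2=0$ and
$a_1a_2+b_1b_2=d_1d_2\neq0$. Let $\widehat\RR^*$ be the set of matrices of
either type. With $\mathrm{i}=\sqrt{-1}$, we define $\pi(R)$ for $R$ of type D,
and a matrix $w$ with $w^2=1$, by
\[ \pi(R)=\begin{pmatrix} &&&d_1\\ &\mathrm{i}a_2&-\mathrm{i}b_1&\\
     &\mathrm{i}b_2&\mathrm{i}a_1&\\ d_2&&&\end{pmatrix},\qquad
   w=\begin{pmatrix} &&&1\\ &0&-\mathrm{i}&\\ &\mathrm{i}&0&\\ 1&&&\end{pmatrix}. \]
Let $\sigma\in\operatorname{End}(V)$ interchange $v_+$ and $v_-$. Denote by
$R^{(1)}$ and $R^{(2)}$ the conjugates of $R$ by $\sigma\otimes1$ and
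$1\otimes\sigma$. Their weights are as follows:
\begin{equation}
  \label{flip}
  \begin{array}{|c|cccccccc|}
    \hline
    R&a_1&a_2&b_1&b_2&c_1&c_2&d_1&d_2\\
    \hline
    R^{(1)}&b_2&b_1&a_2&a_1&d_2&d_1&c_2&c_1\\
    R^{(2)}&b_1&b_2&a_1&a_2&d_1&d_2&c_1&c_2\\
    \hline
  \end{array}
\end{equation}
Both operations are involutions, and both interchange the types C and D.

\begin{theorem}
  \label{extended}
  The map $\pi$ is a bijection from $\widehat\RR^*$ onto a group containing
  $\pi(\RR^*)$ with index two. If $R,S,T\in\widehat\RR^*$ and
  $\pi(S)=\pi(R)\pi(T)$, then $\yb{R,S,T}=0$.
\end{theorem}

\begin{proof}
  We claim that
  \begin{equation}
    \label{w} w\,\pi(R^{(1)})=\pi(R)=\pi(R^{(2)})\,w .
  \end{equation}
  Let $R$ have type D. By (\ref{pi}) and (\ref{flip}), all three matrices have
  $d_1$ in the upper right corner and $d_2$ in the lower left, and their middle
  blocks are
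  \[ \begin{pmatrix}0&-\mathrm{i}\\ \mathrm{i}&0\end{pmatrix}
     \begin{pmatrix}b_2&a_1\\ -a_2&b_1\end{pmatrix}
     =\begin{pmatrix}\mathrm{i}a_2&-\mathrm{i}b_1\\ \mathrm{i}b_2&\mathrm{i}a_1\end{pmatrix}
     =\begin{pmatrix}b_1&a_2\\ -a_1&b_2\end{pmatrix}
     \begin{pmatrix}0&-\mathrm{i}\\ \mathrm{i}&0\end{pmatrix}. \]
  The other entries vanish. The claim for type C follows, since $w^2=1$ and the
  two operations are involutions.

  Put $G=\pi(\RR^*)$. By (\ref{w}), $\pi$ maps the matrices of type D
  bijectively onto $wG=Gw$. Since $w\notin G$ and $w^2=1$, this proves the
  first assertion. Conjugation by $\sigma$ in the first or the third factor of
  $V\otimes V\otimes V$ turns $\yb{R,S,T}$ into
  \[ \yb{R^{(1)},S^{(1)},T}\qquad\text{or}\qquad\yb{R,S^{(2)},T^{(2)}}. \]
  By (\ref{w}), either change preserves the relation $\pi(S)=\pi(R)\pi(T)$. We
  may thus assume that $R$ and $T$ have type C. Then so has $S$, and
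  Theorem~\ref{main} applies.
\end{proof}

The \emph{Delta ice} $\mathfrak{S}^\Delta_\lambda$ lives on the same grid as
Gamma ice, with the same spins along the top and bottom, but with $-$ along the
left side and $+$ along the right. From top to bottom, its rows carry the
matrices $\Delta_n,\dots,\Delta_1$ of Table~\ref{weights}.

\begin{theorem}
  \label{delta}
  We have
  $Z(\mathfrak{S}^\Delta_\lambda)=\prod_{i<j}(t_jz_j+z_i)\,s_\lambda(z_1,\dots,z_n)$.
\end{theorem}

\begin{proof}
  Reverse the spin on every horizontal edge. This restores the boundary
  conditions of Gamma ice and replaces $\Delta_j$ by $\Delta_j^{(1)}$. By
  (\ref{flip}), the latter is $L_j$ with $\alpha_j=t_jz_j$ and $\beta_j=1$. For
  $i<j$ the row carrying $L_j$ now lies above the row carrying $L_i$, so in
  Theorem~\ref{gamma} this pair of rows contributes the factor
  $\beta_jz_i+\alpha_j=z_i+t_jz_j$. By (\ref{schur}), reversing the order of
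  the variables does not change $s_\lambda$.
\end{proof}

\end{document}
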